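\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KO}{\mathcal{O}}

\title{Luzin's (N) is decided by one arithmetical null set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pauly, Westrick and Yu that, for a
computable function $f:\R\to\R$, Luzin's property (N) is equivalent to
reflecting $\Pi^1_1$-randomness, to reflecting $\Delta^1_1(\KO)$-randomness,
and to reflecting $\Delta^1_1$-randomness while having almost all fibers
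countable. We write down one arithmetical null set $N$ such that $f$ has (N) as
soon as $f(N)$ is null. This replaces Martin's theorem on Friedman's conjecture,
and all use of hyperdegrees, by elementary measure theory. It also shows that
reflecting $\Delta^1_1$-randomness alone implies (N), which answers a question
of the same authors.
\end{abstract}

\section{Introduction}

A function $f:\R\to\R$ has Luzin's property (N) if it sends Lebesgue null sets
to null sets. It reflects a randomness notion if $x$ is random whenever $f(x)$
is. Both conditions say that small sets have small images, but the first speaks
of all null sets and the second of only countably many. Pauly, Westrick and Yu
\cite[Theorem 16]{PWY} proved that for computable $f$ the two conditions
nevertheless agree, provided that the randomness notion is $\Pi^1_1$-randomness
or $\Delta^1_1(\KO)$-randomness. They obtained the same for
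$\Delta^1_1$-randomness under the extra condition that almost every fiber of $f$
is countable, and asked whether that condition can be dropped
\cite[Open Question 28]{PWY}.

Their proof turns on finding a non-random point in an uncountable fiber. Such a
point is supplied by Martin's solution of Friedman's conjecture \cite{Martin}.
Countable fibers are then treated by proving a hyperarithmetic version of a
theorem of Miller and Yu \cite{MY}, and by Stern's characterization of
$\Pi^1_1$-randomness. We know of no other proof in the literature, and of no
earlier answer to their question.

We keep the idea of looking for non-random points in the fibers, but find them
by measure theory. Decompose Lebesgue measure into measures $\mu_y$ living on
the fibers $f^{-1}(y)$. If a fiber contains a point which is not an atom of
$\mu_y$, then it meets an explicit $\mu_y$-null set. These sets combine into one
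arithmetical null set $N$. If $f$ reflects any of the randomness notions above,
then $f(N)$ is null, and so almost every fiber consists of atoms. This gives
both the countability of the fibers and property (N). The only result on higher
randomness that we need, and only for the converse implications, is Sacks'
covering theorem for null $\Sigma^1_1$ sets, which is used in \cite{PWY} as well.

The measure-theoretic tools are classical. Conditional measures on fibers, and
their splitting into atomic and continuous parts, go back to Rokhlin
\cite{Rokhlin}. We construct them in the textbook way, from distribution
functions (cf.\ \cite[Chapter 6]{Kallenberg}), and include the construction in
order to see that it is arithmetical. Much finer results on the computability of
conditional measures are due to Ackerman, Freer and Roy \cite{AFR}. Our
contribution is the set $N$ and its use.

\paragraph*{Overview}
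Section~\ref{sec:set} constructs $N$ and does not involve randomness. In
Section~\ref{sec:reflection} we deduce the theorem of Pauly, Westrick and Yu,
together with the answer to their question (Theorem~\ref{theo:main}), and note
two consequences. Section~\ref{sec:outlook} states what remains open.

\section{Conditional measures and a null set}
\label{sec:set}

The words ``null'' and ``almost all'' refer to Lebesgue measure unless another
measure is named. A set is \emph{arithmetical} if it is (lightface) $\Sigma^0_n$
for some $n$. A real-valued function $h$ of real and rational arguments is
arithmetical if the relation $h(\bar x)<r$, for $r\in\Q$, is. Such functions are
closed under composition, the field operations, definition by arithmetical
cases, and suprema, infima and sums over an integer or rational argument.
Substituting them into a $\Sigma^1_1$ or $\Pi^1_1$ relation gives a relation of
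the same kind. For background see \cite{Moschovakis,CY}.

This section is devoted to the following result.

\begin{theorem}
\label{theo:set}
Let $f:\R\to\R$ be computable. There are an arithmetical null set
$N\subseteq\R$ and an arithmetical function $g:\Q\times\R\to\R$ such that, if
$f(N)$ is null, then:
\begin{enumerate}
\item $f$ has Luzin's (N).
\item For almost all $y$ we have $f^{-1}(y)\subseteq\{g(t,y)\mid t\in\Q\}$.
\end{enumerate}
\end{theorem}

We begin with a single finite Borel measure $m$ on $\R$. A point $x$ is an
\emph{atom} of $m$ if $m(\{x\})>0$; there are only countably many. Let $m^c$ be
the restriction of $m$ to the set of non-atoms, let $C\subseteq[0,1]$ be the
middle-thirds Cantor set, and put
\[
N(m)=\{x\in\R \mid m(\{x\})=0 \ \text{ and }\ m^c((-\infty,x])\in C\}.
\]

\begin{lemma}
\label{lemma:one}
The set $N(m)$ is $m$-null. If $m$ is concentrated on a closed set $K$ disjoint
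from $N(m)$, then every point of $K$ is an atom of $m$.
\end{lemma}

\begin{proof}
If $m^c=0$, then $N(m)$ is the set of all non-atoms, because $0\in C$. Both
claims follow.

Suppose that $c=m^c(\R)>0$. The function $G(x)=m^c((-\infty,x])$ is continuous
and non-decreasing, and it carries $m^c$ to Lebesgue measure on $[0,c]$. Hence
$m(N(m))=m^c(G^{-1}(C))=0$. For the second claim we show that, in this case,
$N(m)$ meets every closed set $K$ on which $m$ is concentrated. For $0<t<c$ let
$x_t$ be the least point with $G(x_t)=t$. Every interval
$(x_t-\varepsilon,x_t]$ has positive $m$-measure, so $x_t\in K$. The points
$x_t$ with $t\in C\cap(0,c)$ are distinct and uncountable in number. Thus one of
them is not an atom, and it lies in $K\cap N(m)$.
\end{proof}

Next we put a measure on each fiber of $f$. Let $\gamma$ be the probability
measure with density $\frac12e^{-|x|}$, which has the same null sets as Lebesgue
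measure, and let
\[
\rho(B)=\gamma(B)+\gamma(f^{-1}(B)).
\]
The first summand ensures that $\rho$ is positive on intervals, and that
whatever holds for $\rho$-almost all $y$ holds for almost all $y$. Let
$\mathcal D_n$ be the partition of $\R$ into the intervals
$(k2^{-n},(k+1)2^{-n}]$, and let $J_n(y)$ be its member containing $y$. We use
the dyadic differentiation theorem, a special case of martingale convergence.

\begin{fact}[see {\cite[Chapter 7]{Kallenberg}}]
\label{fact:diff}
If $\nu\le\rho$ is a Borel measure, then
$y\mapsto\limsup_n \nu(J_n(y))/\rho(J_n(y))$ is a density of $\nu$ with respect
to $\rho$.
\end{fact}

\begin{lemma}
\label{lemma:fibers}
There are finite Borel measures $(\mu_y)_{y\in\R}$ on $\R$ such that:
\begin{enumerate}
\item[(a)] $\mu_y((-\infty,x])$ is an arithmetical function of $(x,y)$.
\item[(b)] $\gamma(E)=\int\mu_y(E)\,d\rho(y)$ for every Borel set $E$.
\item[(c)] For $\rho$-almost all $y$, the measure $\mu_y$ is concentrated on
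$f^{-1}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\Q$ let $\nu_q(B)=\gamma((-\infty,q)\cap f^{-1}(B))$. These measures
increase with $q$ and are bounded by $\rho$. Define
\[
F_y(x)=\inf_{q\in\Q,\ q>x}\ \limsup_n\frac{\nu_q(J_n(y))}{\rho(J_n(y))}.
\]
For every $y$, the function $F_y:\R\to[0,1]$ is non-decreasing and
right-continuous. Let $\mu_y$ be the measure with $\mu_y((a,b])=F_y(b)-F_y(a)$.

For dyadic $J$, both $\nu_q(J)$ and $\rho(J)$ are, uniformly, differences of
left-c.e.\ reals, since $f^{-1}(J)$ is a difference of two nested effectively
open sets. So $F_y(x)$ is arithmetical, and (a) follows. In particular
$y\mapsto\mu_y(E)$ is Borel for intervals $E$, and hence for all Borel sets $E$.

Fix a Borel set $B$. Fact~\ref{fact:diff} and dominated convergence give
$\int_BF_y(x)\,d\rho(y)=\gamma((-\infty,x]\cap f^{-1}(B))$. Therefore
\[
\int_B\mu_y(E)\,d\rho(y)=\gamma(E\cap f^{-1}(B))
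\]
holds for all intervals $E=(a,b]$. Both sides are finite measures in $E$, so it
holds for all Borel $E$. Taking $B=\R$ gives (b). Taking for $B$ a rational
interval and $E=\R\setminus f^{-1}(B)$ shows that $\mu_y$ is concentrated on
$f^{-1}(B)$ for $\rho$-almost all $y\in B$. There are countably many such
intervals, and those containing $y$ intersect in $\{y\}$. This gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:set}]
We set
\[
N=\{x\in\R\mid x\in N(\mu_{f(x)})\},\qquad
g(t,y)=\inf\{q\in\Q\mid \mu_y((-\infty,q])\ge t\},
\]
with $g(t,y)=0$ if the infimum is not finite. By (a), $g$ is arithmetical. So is
$N$, because for every finite measure $m$ we have $m(\{x\})=\inf_n m(J_n(x))$
and
\[
m^c((-\infty,x])=\inf_k\ \sup_n
\sum_{J\in\mathcal D_n,\ m(J)<2^{-k}} m(J\cap(-\infty,x]).
\]
Indeed, the union of the intervals $J$ in this sum increases with $n$ to
$\{z\mid m(\{z\})<2^{-k}\}$, and these sets decrease with $k$ to the set of
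non-atoms.

On the fiber $f^{-1}(y)$ the set $N$ agrees with $N(\mu_y)$. By (c) and
Lemma~\ref{lemma:one} we thus have $\mu_y(N)=0$ for $\rho$-almost all $y$. By
(b), $N$ is null.

Now assume that $f(N)$ is null. For almost all $y$, the measure $\mu_y$ is
concentrated on the closed set $f^{-1}(y)$, and this set misses $N$, hence also
$N(\mu_y)$. Lemma~\ref{lemma:one} yields:
\begin{equation}
\text{for almost all $y$, every point of $f^{-1}(y)$ is an atom of $\mu_y$.}
\tag{$*$}
\end{equation}

For (1), let $E$ be a null set, which we may enlarge to a Borel null set. By (b)
we have $\mu_y(E)=0$ for almost all $y$, and then $E$ contains no atom of
$\mu_y$. By $(*)$, $E$ misses $f^{-1}(y)$ for almost all $y$. That is, $f(E)$ is
null.

For (2), note that an atom $x$ of $\mu_y$ equals $g(t,y)$ for any rational $t$
with $\mu_y((-\infty,x))<t<\mu_y((-\infty,x])$, and apply $(*)$.
\end{proof}

\section{Randomness reflection}
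\label{sec:reflection}

\begin{definition}
Let $\Gamma$ be $\Pi^1_1$, or $\Delta^1_1(Z)$ for an oracle $Z$. A real is
\emph{$\Gamma$-random} if it lies in no null set from $\Gamma$. A function $f$
\emph{reflects} $\Gamma$-randomness if $x$ is $\Gamma$-random whenever $f(x)$
is.
\end{definition}

\subsection{The main theorem}

\begin{fact}[Sacks \cite{Sacks}]
\label{fact:sacks}
For every oracle $Z$, each null $\Sigma^1_1(Z)$ set is a subset of a null
$\Delta^1_1(Z)$ set.
\end{fact}

The equivalence of the first four conditions below is \cite[Theorem 16]{PWY}.
The fifth answers \cite[Open Question 28]{PWY}.

\begin{theorem}
\label{theo:main}
For a computable function $f:\R\to\R$, these conditions are equivalent:
\begin{enumerate}
\item $f$ has Luzin's (N).
\item $f$ reflects $\Delta^1_1(\KO)$-randomness.
\item $f$ reflects $\Delta^1_1$-randomness, and $f^{-1}(y)$ is countable for
almost all $y$.
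\item $f$ reflects $\Pi^1_1$-randomness.
\item $f$ reflects $\Delta^1_1$-randomness.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ and $g$ be as in Theorem~\ref{theo:set}.

\medskip\noindent\textbf{Each of (2)--(5) implies (1).}
As $N$ is an arithmetical null set, none of its points is random in any of the
three senses. By reflection, no point of $f(N)$ is random in the sense at hand.
The non-random points form a countable union of null sets, so $f(N)$ is null.
Theorem~\ref{theo:set} gives (N).

\medskip\noindent\textbf{(1) implies (2), (3) and (5).}
If $x$ lies in a null $\Delta^1_1(Z)$ set $E$, then $f(x)$ lies in the null
$\Sigma^1_1(Z)$ set $f(E)$, and is not $\Delta^1_1(Z)$-random by
Fact~\ref{fact:sacks}. So $f$ reflects $\Delta^1_1(Z)$-randomness for every $Z$
(this step is as in \cite[Proposition 10]{PWY}). Since $f(N)$ is null, almost
all fibers are countable by Theorem~\ref{theo:set}(2).

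\medskip\noindent\textbf{(1) implies (4).}
Let $E$ be a null $\Pi^1_1$ set. Then $f(E)\subseteq P\cup M$, where
\begin{align*}
P&=\{y\mid \exists t\in\Q\ \ [\,g(t,y)\in E\ \wedge\ f(g(t,y))=y\,]\},\\
M&=\{y\mid \exists x\in\R\ \ [\,f(x)=y\ \wedge\ \forall t\in\Q\ \ x\ne g(t,y)\,]\}.
\end{align*}
The set $P$ is $\Pi^1_1$, and it is null because $P\subseteq f(E)$. The set $M$
is $\Sigma^1_1$ and null by Theorem~\ref{theo:set}(2), so it is covered by a
null $\Delta^1_1$ set. Hence $f(E)$ contains no $\Pi^1_1$-random point.
\end{proof}

The same proof shows that for any one oracle $Z$, (N) is equivalent to
reflecting $\Delta^1_1(Z)$-randomness, and to reflecting
$\Pi^1_1(Z)$-randomness.

\subsection{Two consequences}

Every continuous function is computable in some oracle, and
Theorem~\ref{theo:set} relativizes. As in \cite{PWY}, we therefore recover a
classical result.

\begin{corollary}[Banach \cite{Banach}]
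A continuous function $f:\R\to\R$ with Luzin's (N) has a countable fiber over
almost every point.
\end{corollary}

It is also asked in \cite[Section 3.4]{PWY} whether reflecting Martin-L\"of
randomness relative to $\emptyset^{(\alpha)}$ implies (N) when $\alpha\ge2$. It
does, with at most finitely many exceptions $\alpha$.

\begin{corollary}
\label{cor:mlr}
There is an $n\in\mathbb N$ such that every computable $f:\R\to\R$ which
reflects Martin-L\"of randomness relative to some $Z\ge_T\emptyset^{(n)}$ has
Luzin's (N).
\end{corollary}

\begin{proof}
The set $N$ is defined by one formula in an index for $f$, so it is
$\Sigma^0_{n+1}$ for an $n$ independent of $f$. By the effective regularity
theorem of Kurtz and Kautz (see \cite[Section 6.8]{DH}), a null $\Sigma^0_{n+1}$
set contains no point that is Martin-L\"of random relative to $\emptyset^{(n)}$.
Reflection thus makes $f(N)$ null, and Theorem~\ref{theo:set} applies.
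\end{proof}

\section{Outlook}
\label{sec:outlook}

We chose $N$ to keep the proof short and did not try to minimize its complexity.
Some complexity is unavoidable, since there is a computable function without (N)
that reflects Martin-L\"of randomness relative to $\emptyset'$
\cite[Corollary 31]{PWY}.

\begin{question}
What is the least $n$ for which Corollary~\ref{cor:mlr} holds?
\end{question}

We also leave open the related question \cite[Open Question 29]{PWY} of whether
a computable function must have (N) if it sends every null $\Pi^0_2(\emptyset')$
set to a null set.

\end{document}
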